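\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem,hyperref}
\setlist[enumerate,1]{label=(\arabic*)}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{assumption}[proposition]{Assumption}
\newcommand{\sphere}{\mathcal{S}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title{Lipschitz estimates for the interface in a mass conserving free boundary problem modeling cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

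\begin{abstract}
We study how fast the polarized region moves in a nonlocal parabolic obstacle problem for cell polarization. Logioti, Niethammer, R\"oger and Vel\'azquez proved that the interface is continuous in time for axisymmetric monotone data on the sphere. We show that it is uniformly Lipschitz continuous after any positive time, and that it need not be differentiable. Half of this estimate requires neither symmetry nor monotonicity: on every closed surface, for every $C^2$ signal and every initial datum, the Lagrange multiplier satisfies a one-sided Lipschitz bound. For analytic signals with finitely many critical points the multiplier is absolutely continuous. For all analytic signals the polarized region is H\"older continuous in measure as long as the multiplier avoids the critical values. Examples show that there is no universal H\"older exponent and that analyticity cannot be replaced by smoothness.
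\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

Let $\Gamma\subset\R^3$ be a closed surface, the cell membrane, and let $g\colon\Gamma\to(0,1)$ be a chemical signal. In the model derived in \cite{NRV20,LNRV21} the density $u\geq0$ of an active protein solves
\begin{align}
\partial_tu-\Delta u&=-\Big(1-\frac g{\lambda(t)}\Big)\chi_{\{u>0\}}&&\text{a.e. on }\Gamma\times(0,\infty),\label{ob1}\\
\lambda(t)&:=\fint_{\Omega(t)}g\,dS,&&\Omega(t):=\{u(\cdot,t)>0\},\label{ob2}\\
g&\leq\lambda(t)&&\text{a.e. in }\{u=0\},\label{ob3}\\
u(\cdot,0)&=u_0&&\text{a.e. on }\Gamma.\label{ob4}
\end{align}
The multiplier $\lambda$ keeps the mass $m=\int_\Gamma u(\cdot,t)\,dS$ constant.

Steady states were analyzed by Niethammer, R\"oger and Vel\'azquez \cite{NRV20}. Together with Logioti they proved well-posedness \cite{LNRV21}, and they showed in \cite{LNRV23} that $\lambda$ and $\Omega$ are continuous at $t=0$ if $\partial\Omega(0)$ is a null set and the non-degeneracy condition
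\begin{equation}\label{nondeg}
g<\lambda(t)\quad\text{on }\{u(\cdot,t)=0\}
\end{equation}
holds at $t=0$. The closest result to ours is \cite[Theorem 2.2]{LNRV24}. There $\Gamma$ is the unit sphere and $g$, $u_0$ are increasing $C^2$ functions of one coordinate $x$, so that $\Omega(t)$ is a cap $\{x>p(t)\}$. The theorem states that $p$ is continuous on $[0,\infty)$. The same paper constructs solutions on the line for which $\lambda$ oscillates as $t\downarrow0$. The more recent papers \cite{FNV26,NRV26} concern the limit of small mass.

The regularity theory for the parabolic obstacle problem \cite{CPS04,LM13} does not apply directly. It requires a right-hand side that is negative near the free boundary and has a modulus of continuity, and here both properties are part of the question. Moreover, a receding interface behaves like the front in the supercooled Stefan problem, which can move with infinite speed and can jump \cite{EKM25}.

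\medskip
Our first result gives the optimal regularity in the setting of \cite[Theorem 2.2]{LNRV24}. For every $\tau>0$,
\begin{equation}\label{intro-lip}
|p(t)-p(s)|\leq C(g,m,\tau)\,|t-s|\qquad\text{for all }s,t\geq\tau
\end{equation}
(Theorem \ref{thm:lip}). Here $u_0$ may be any nondecreasing function in $L^2$. The estimate includes the times at which the zero set appears or disappears at the pole. The function $p$ can have a corner, and \eqref{intro-lip} fails for $\tau=0$.

One half of \eqref{intro-lip} comes from a general fact. On every surface, for every $g\in C^2(\Gamma)$ and every $u_0$, we have $\lambda'\geq-C$ on $(\tau,\infty)$, and $\Omega(t)$ gains area, weighted by $\lambda-g$, at a bounded rate (Theorem \ref{thm:onesided}). In particular $\lambda$ has one-sided limits at every positive time. The same theorem shows that for $t>0$ condition \eqref{nondeg} can fail only at critical points of $g$.

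The other half is false without monotonicity: even for smooth $g$ a set of positive area can leave $\Omega(t)$ in one instant. For analytic $\Gamma$ and $g$ and arbitrary $u_0$ we prove a substitute (Theorem \ref{thm:an}). If $g$ has finitely many critical points, then $\lambda$ is locally absolutely continuous on $(0,\infty)$. For every analytic $g$ we have
\begin{equation*}
|\lambda(t)-\lambda(s)|+|\Omega(t)\triangle\Omega(s)|\leq C|t-s|^\gamma
\end{equation*}
near each time $t_*>0$ for which $\lambda(t_*-)$ is a regular value of $g$. The exponent $\gamma>0$ can be arbitrarily small. We do not know whether the H\"older estimate persists at critical values, nor whether absolute continuity holds for all analytic signals with curves of critical points.

\medskip
All three theorems rest on a semiconvexity estimate in time. Such estimates are known for smooth prescribed data, see \cite{ACM16,FRS24}. Here the data contain the unknown function $\lambda$. The maximum principle nevertheless closes, because $\lambda$ is both the mean of $g$ over $\Omega(t)$ and an upper bound for $g$ outside $\Omega(t)$.

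Section \ref{sec:one} contains the semiconvexity estimate and its general consequences. Section \ref{sec:axi} treats axisymmetric solutions, Section \ref{sec:an} analytic signals, and Section \ref{sec:ex} the examples.

\subsection{Preliminaries}

The following is assumed throughout.

\begin{assumption}\label{ass}
The surface $\Gamma$ is smooth, compact, connected and without boundary. The signal $g\in C^2(\Gamma)$ satisfies $0<g<1$. The datum $u_0\in L^2(\Gamma)$ is nonnegative and has mass $m>0$.
\end{assumption}

By \cite{LNRV21} and \cite[Lemma 2.3]{LNRV23}, problem \eqref{ob1}--\eqref{ob4} has a unique solution. It is continuous with values in $L^2(\Gamma)$ and belongs to $W^{2,1}_q(\Gamma\times(\delta,T))$ for all $0<\delta<T$ and $q<\infty$. We set
\begin{equation*}
L=\partial_t-\Delta,\qquad a=1/\lambda,\qquad f=ag-1,\qquad\mu=-f\chi_{\{u=0\}}.
\end{equation*}
Then $1\leq a\leq1/\min g$, and almost everywhere
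\begin{equation}\label{eq}
Lu=f+\mu,\qquad\mu\geq0,\qquad u\mu=0,\qquad\int_\Gamma(f+\mu)\,dS=0.
\end{equation}
We write $u(t)$ for $u(\cdot,t)$, $v_\pm=\max\{\pm v,0\}$, and $B_r(x)$ for geodesic balls.

We fix $\tau>0$. Positive constants $c,C$ depend only on $\Gamma,g,m,\tau$ unless we say otherwise. Since $\tau$ is arbitrary, an estimate proved for $t\geq\tau$ may afterwards be used for $t\geq\tau/2$.

Since $Lu$ is bounded and the mass is conserved, Duhamel's formula and interior estimates bound $u$ in $W^{2,1}_q(\Gamma\times(t,t+1))$, and hence in a H\"older norm, uniformly for $t\geq\tau/2$. Also $\max u(t)\geq m/|\Gamma|$. Hence there is $\sigma_0\in(0,\min\{1,\tau\}/8)$, depending only on $\Gamma,g,m,\tau$, such that for each $t_0\geq\tau$ some $\varphi\in C^\infty(\Gamma;[0,1])$ satisfies
\begin{equation}\label{phi}
\int_\Gamma\varphi\geq c,\qquad|\Delta\varphi|\leq C,\qquad u>0\ \text{ on }\supp\varphi\times[t_0-4\sigma_0,t_0+4\sigma_0].
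\end{equation}

For $v\in W^{2,1}_2$ we use Kato's inequality $Lv_+\leq\chi_{\{v>0\}}Lv$ and the fact that $\partial_tv=\Delta v=0$ a.e. on $\{v=0\}$. We also use the following iteration lemma \cite[Lemma 6.1]{Giu03}.

\begin{lemma}\label{L.iter}
Let $\phi\geq0$ be bounded on $[s_0,s_1]$, and let $0<\vartheta<1$ and $k>0$. If $\phi(s')\leq\vartheta\phi(s)+A(s'-s)^{-k}$ whenever $s_0\leq s<s'\leq s_1$, then $\phi(s_1)\leq C(\vartheta,k)A(s_1-s_0)^{-k}$.
\end{lemma}

\section{A one-sided Lipschitz estimate for general data}\label{sec:one}

\begin{theorem}\label{thm:onesided}
Suppose that Assumption \ref{ass} holds, and define $\lambda(t)$ by \eqref{ob2} for every $t>0$. Then $\lambda$ is right-continuous and locally of bounded variation on $(0,\infty)$. For all $\tau\leq s<t$,
\begin{align}
\lambda(t)&\geq\lambda(s)-C(t-s),\label{one1}\\
|\nabla g|^2&\leq C\big(\lambda(s-)-g\big)\quad\text{on }\Gamma\setminus\Omega(s),\label{one2}\\
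\int_{\Omega(t)\setminus\Omega(s)}|\lambda(s)-g|\,dS&\leq C(t-s),\label{one3}\\
\int_{\Omega(t)\triangle\Omega(s)}|\lambda(s)-g|\,dS&\leq C\big(t-s+|\lambda(t)-\lambda(s)|\big).\label{one4}
\end{align}
\end{theorem}

We first estimate the first and second time derivatives of $u$.

\subsection{Bounded variation and semiconvexity}

For $h>0$ let $D_hu(t)=(u(t+h)-u(t))/h$, and put $v=D_hu$, $\beta=D_ha$, $\nu=D_h\mu$. By \eqref{eq},
\begin{equation}\label{dq}
Lv=\beta g+\nu,\qquad v\nu\leq0,\qquad\int_\Gamma\nu=-\beta\int_\Gamma g.
\end{equation}

\begin{lemma}\label{L.bv}
For $t_0\geq\tau$ and $0<h<\sigma_0$ we have
\begin{equation}\label{bv}
\int_{t_0-2\sigma_0}^{t_0+2\sigma_0}\Big(|\beta|+\int_\Gamma|\nu|\Big)dt\leq C.
\end{equation}
Moreover, for $t\geq\tau$,
\begin{equation}\label{lip}
|\partial_tu|+|\Delta u|\leq C,\qquad|\nabla u|^2\leq Cu.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\nu|=|\beta|g$ a.e. on $\{v=0\}$. Kato's inequality and \eqref{dq} therefore give
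\begin{equation}\label{kato}
L|v|\leq|\beta|g-|\nu|.
\end{equation}
Let $\varphi$ be as in \eqref{phi}. Let $\eta(t)$ be a cut-off function that equals $1$ for $|t-t_0|\leq2\sigma_0$ and is supported in $|t-t_0|<3\sigma_0$. Then $\eta\varphi\nu=0$, and $\int_\Gamma|\nu|\geq|\beta|\int_\Gamma g$. Testing \eqref{kato} with $\eta(1-\varphi)$ we obtain
\begin{equation*}
\int\eta|\beta|\,dt\int_\Gamma\varphi g\leq\iint\eta(1-\varphi)\big(|\nu|-|\beta|g\big)\leq C\iint_{\Gamma\times\supp\eta}|v|\leq C.
\end{equation*}
Testing with $\eta$ then bounds $\iint\eta|\nu|$, and \eqref{bv} follows.

By \eqref{kato}, $|v(t)|\leq e^{(t-s)\Delta}|v(s)|+\int_s^t|\beta|$. We average over $s\in(t_0-2\sigma_0,t_0-\frac32\sigma_0)$ and find $|v|\leq C$ for $|t-t_0|\leq\sigma_0$. Thus $\partial_tu$ is bounded, and so is $\Delta u$ by \eqref{eq}. By continuity the bound on $\Delta u(t)$ holds for every $t$. The bound on $\nabla u(x,t)$ follows from Harnack's inequality and the gradient estimate on a ball of radius $c\sqrt{u(x,t)}$.
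\end{proof}

From now on $a$ denotes the right-continuous representative.

\begin{proposition}\label{P.semi}
In the sense of distributions for $t>\tau$,
\begin{equation}\label{semi}
a'\leq C,\qquad\partial_t(\Delta u+\mu)=\partial_t(\partial_tu-ag)\geq-C.
\end{equation}
In particular, for every $x\in\Gamma$,
\begin{equation}\label{convex}
t\mapsto u(x,t)-g(x)\int_\tau^ta+Ct^2\quad\text{is convex on }[\tau,\infty).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t_0\geq\tau$, $J=[t_0-\sigma_0,t_0+\sigma_0]$ and $0<h<\sigma_0$. We convolve in time with $\rho_h(t)=h^{-2}(h-|t|)_+$ and set
\begin{equation*}
\bar v=\partial_t(\rho_h*u),\qquad b=(\rho_h*a)',\qquad\bar\nu=\partial_t(\rho_h*\mu).
\end{equation*}
These are the averages of $v,\beta,\nu$ over $(t-h,t)$. By Lemma \ref{L.bv},
\begin{equation}\label{avg}
\|\bar v\|_{L^\infty(\Gamma\times J)}+\|b\|_{L^1(J)}+\|\bar\nu\|_{L^1(\Gamma\times J)}\leq C.
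\end{equation}
Note that $\partial_t\bar v=h^{-2}(u(t+h)-2u(t)+u(t-h))$, and likewise for $b'$ and $\partial_t\bar\nu$. The function
\begin{equation*}
Q:=\partial_t\bar v-bg=\Delta\bar v+\bar\nu
\end{equation*}
is therefore continuous and belongs to $W^{2,1}_2$. It satisfies
\begin{equation}\label{LQ}
LQ=b\Delta g+\partial_t\bar\nu\geq b\Delta g\quad\text{a.e. in }\{u>0\}.
\end{equation}
For $s\in J$ let $N(s)<\infty$ be the maximum of $Q_-$ on $\Gamma\times[s,t_0+\sigma_0]$.

\medskip
{\bf Step 1:} We show that $Q$ obeys a strictly better bound on the zero set. We have $\int_\Gamma\partial_t\bar v=0$, and $\partial_t\bar v\geq0$ on $\{u=0\}$. Hence $\int_{\Omega(t)}\partial_t\bar v\leq0$. Moreover $\int_\Gamma\varphi Q=\int_\Gamma\bar v\Delta\varphi$ is bounded. For a.e. $t\in[s,t_0+\sigma_0]$ it follows that
\begin{equation*}
b\int_{\Omega(t)}g\leq-\int_{\Omega(t)}(1-\varphi)Q-\int_\Gamma\varphi Q\leq\Big(|\Omega(t)|-\int_\Gamma\varphi\Big)N(s)+C.
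\end{equation*}
Dividing by $|\Omega(t)|$ and using \eqref{ob2}, we find a constant $c_1\in(0,1)$ with
\begin{equation}\label{blam}
b(t)\lambda(t)\leq k:=(1-c_1)N(s)+C.
\end{equation}
By \eqref{ob3} we conclude that $Q\geq-bg\geq-b_+\lambda\geq-k$ a.e. on $\{u=0\}$ for these times.

\medskip
{\bf Step 2:} Let $E(t)=\|\Delta g\|_\infty\int_s^t|b|\leq C$ and $Y=(-Q-E-k)_+$. Then $0\leq Y\leq N(s)$. By Step 1, \eqref{LQ} and Kato's inequality, $LY\leq0$ on $\Gamma\times(s,t_0+\sigma_0)$.

Let $s<s'\leq t_0$ and $d=s'-s$. Choose $\eta\in C_c^\infty((s,s');[0,1])$ with $\eta=1$ on $[s+d/4,s+d/2]$ and $\int|\eta'|=2$. Testing $LY\leq0$ with $\eta(\bar v+\|\bar v\|_\infty)\geq0$ gives
\begin{equation*}
-\iint\eta Y(\partial_t+\Delta)\bar v\leq\iint\eta'Y(\bar v+\|\bar v\|_\infty)\leq CN(s).
\end{equation*}
Now $Y^2\leq-YQ$ and $2Q=(\partial_t+\Delta)\bar v-bg+\bar\nu$. With \eqref{avg} we deduce $\iint\eta Y^2\leq CN(s)$. The $L^2$--$L^\infty$ estimate for the heat semigroup yields $Y^2\leq Cd^{-2}N(s)$ for $s'\leq t\leq t_0+\sigma_0$. Thus
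\begin{equation*}
N(s')\leq(1-c_1)N(s)+C+Cd^{-1}N(s)^{1/2}\leq\Big(1-\frac{c_1}2\Big)N(s)+Cd^{-2}.
\end{equation*}
By Lemma \ref{L.iter}, $N(t_0)\leq C$ independently of $h$. By \eqref{blam} also $b\leq C$ on $[t_0,t_0+\sigma_0]$. We let $h\to0$ and obtain \eqref{semi}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:onesided}}

{\bf Step 1:} We show that
\begin{equation}\label{hopf}
-f(x_0,t_0-)\geq c|\nabla g(x_0)|^2\qquad\text{if }u(x_0,t_0)=0,\ t_0\geq\tau.
\end{equation}
Put $\theta=-f(x_0,t_0-)$ and $G=a(t_0-)|\nabla g(x_0)|$. The strong maximum principle gives $\theta\geq0$, so we may assume $G>0$. Take normal coordinates at $x_0$ with first axis along $\nabla g(x_0)$. By \eqref{semi}, for $t<t_0$,
\begin{equation*}
Lu\geq f\geq Gx_1-\theta-C(|x|^2+t_0-t).
\end{equation*}
The polynomial
\begin{equation*}
\psi(y,s)=y_1-\tfrac16y_1^3+\tfrac1{20}(1+2y_1^2-y_2^2+s)
\end{equation*}
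satisfies $(\partial_s-\Delta_y)\psi=y_1-\frac1{20}$ and $\psi(0,0)>0$. It is nonpositive on the parabolic boundary of $(-1,3)\times(-7,7)\times(-40,0]$. For $\Psi=Gr^3\psi(x/r,(t-t_0)/r^2)$ we have $L\Psi\leq Gx_1-Gr/20+Cr^2$ in the rescaled box. Choose $r=\eps G$ with a small constant $\eps$. If $\theta\leq\eps^2G^2$, then $L\Psi\leq Lu$ in the box, and so $u(x_0,t_0)\geq\Psi(0,t_0)>0$. This contradiction proves \eqref{hopf}. Since $a(t_0)\leq a(t_0-)$, the function $\mu(t_0)=-f(t_0)\chi_{\{u(t_0)=0\}}$ is nonnegative for every $t_0>0$.

\medskip
{\bf Step 2:} We show that $t\mapsto\mu(t)\in L^1(\Gamma)$ is right-continuous. By \eqref{bv} it has a right-continuous representative $\mu^+$. This satisfies $0\leq\mu^+(s)\leq f_-(s)$, and $\mu^+(s)=0$ on $\Omega(s)$. Averaging \eqref{eq} over $(s,s+h)$ shows that
\begin{equation*}
D_hu(s)\rightharpoonup\Delta u(s)+f(s)+\mu^+(s)\quad\text{in }L^2(\Gamma)\text{ as }h\downarrow0.
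\end{equation*}
Almost everywhere on $\{u(s)=0\}$ we have $D_hu(s)\geq0$ and $\Delta u(s)=0$, hence $\mu^+(s)\geq-f(s)=f_-(s)$. Thus $\mu^+(s)=\mu(s)$ for every $s>0$.

Consequently $\int_\Gamma(f+\mu)=0$ at every positive time, which means that $1/a(t)=\fint_{\Omega(t)}g$ for every $t>0$. Now \eqref{one1} and \eqref{one2} follow from \eqref{semi} and \eqref{hopf}. Since $\Delta u$ is weakly continuous in time, \eqref{semi} also gives, for all $\tau\leq s<t$,
\begin{equation}\label{mono}
(\Delta u+\mu)(t)\geq(\Delta u+\mu)(s)-C(t-s)\quad\text{a.e. on }\Gamma.
\end{equation}

\medskip
{\bf Step 3:} Take $h=t-s$ and consider $v,\nu$ at time $s$. Then \eqref{mono} reads $\Delta v+\nu\geq-C$. We have $\nu\geq0$ on $\{v<0\}$ and $\nu\geq-C$ a.e. on $\{v=0\}$. On $\{v>0\}$ we have $\nu\leq0$, and
\begin{equation*}
-\int_{\{v>0\}}\nu\leq C+\int_{\{v>0\}}\Delta v\leq C.
\end{equation*}
Hence $\int_\Gamma(\mu(s)-\mu(t))_+\leq C(t-s)$, which implies \eqref{one3}. Finally,
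\begin{equation*}
|\Omega(t)|\big(\lambda(t)-\lambda(s)\big)=\int_{\Omega(s)\setminus\Omega(t)}(\lambda(s)-g)-\int_{\Omega(t)\setminus\Omega(s)}(\lambda(s)-g),
\end{equation*}
and $g\leq\lambda(t)$ outside $\Omega(t)$. Together with \eqref{one3} this gives \eqref{one4}.\qed

\section{Lipschitz continuity of the interface for axisymmetric solutions}\label{sec:axi}

In this section $\Gamma$ is the unit sphere $\sphere$. We identify axisymmetric functions with functions of the first coordinate $x\in[-1,1]$, so that $\Delta u=((1-x^2)u_x)_x$ and $dS=2\pi\,dx$.

\begin{assumption}\label{ass:axi}
In addition to Assumption \ref{ass}, the functions $u_0$ and $g$ depend only on $x$, the datum $u_0$ is nondecreasing, and $g'\geq\kappa>0$ in $(-1,1)$.
\end{assumption}

This is weaker than \cite[Assumption 2.1]{LNRV24}, where $u_0$ is also of class $C^2$, vanishes at $x=-1$, and has $u_0'>0$ a.e. on its support. Let $p(t)=\inf\{x:u(x,t)>0\}$.

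\begin{theorem}\label{thm:lip}
Suppose that Assumption \ref{ass:axi} holds. For every $\tau>0$ there is $C=C(g,m,\tau)$ such that
\begin{equation*}
|p(t)-p(s)|+|\lambda(t)-\lambda(s)|\leq C|t-s|\qquad\text{for all }s,t\geq\tau.
\end{equation*}
\end{theorem}

Theorem \ref{thm:onesided} will bound $p'$ from below. For the upper bound we need a non-degeneracy estimate that is uniform up to the pole $x=-1$.

\subsection{Monotonicity and uniform non-degeneracy}

The first two assertions of the next lemma correspond to \cite[Lemmas 2.3 and 2.4]{LNRV24}.

\begin{lemma}\label{L.basic}
The function $u(\cdot,t)$ depends only on $x$ and is nondecreasing. There are constants $d,\theta>0$ such that for $t\geq\tau$
\begin{equation}\label{gap}
p(t)\leq1-2d,\qquad f(x,t)\leq-\theta\quad\text{for }x\leq p(t)+d.
\end{equation}
Moreover $\lambda=\Lambda(p)$ with $\kappa/2\leq\Lambda'\leq C$, and
\begin{equation}\label{plow}
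p(t)\geq p(s)-C(t-s)\qquad\text{for }\tau\leq s<t.
\end{equation}
\end{lemma}

\begin{proof}
Let $y\neq z$ be points of $\sphere$ with $y_1\geq z_1$, and let $R$ be the reflection that exchanges them. On the hemisphere $\{\xi\cdot(y-z)>0\}$ we have $g\circ R\leq g$ and $u_0\circ R\leq u_0$. There $u\circ R-u$ is subcaloric wherever it is positive, and it vanishes on the boundary. Hence $u(z,t)\leq u(y,t)$.

Thus $\lambda=\Lambda(p)$ with $\Lambda(p)=\int_0^1g(p+s(1-p))\,ds$. The bounds on $\Lambda'$ follow, since $g'$ is bounded by virtue of $(1-x^2)g'=\int_{-1}^x\Delta g=-\int_x^1\Delta g$. We obtain \eqref{gap} from $|\Omega(t)|\geq c$ and $\Lambda(p)-g(p)\geq\kappa(1-p)/2$. Estimate \eqref{plow} follows from \eqref{one1}.
\end{proof}

\begin{lemma}\label{L.nd}
For $t\geq\tau$ and $p(t)\leq x\leq p(t)+d$ we have
\begin{equation}\label{W}
c\,(x-p(t))\leq(1-x^2)u_x(x,t)\leq C(x-p(t)).
\end{equation}
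\end{lemma}

\begin{proof}
The function $W=(1-x^2)u_x$ is continuous and nonnegative. It vanishes at $x=p(t)$, and $W_x=\Delta u$ is bounded. This gives the upper bound. For the lower bound fix $t_0\geq\tau$ and a small constant $\sigma\leq\sigma_0$. Let $p_0=p(t_0)$ and $p^*=\sup_{[t_0-\sigma,t_0]}p$.

For $s\in[t_0-\sigma,t_0]$ we have $(\Delta u+\mu)(s)\geq\theta$ on $(-1,p(s))$. By \eqref{mono}, $\Delta u(t_0)\geq\theta-C\sigma\geq\theta/2$ a.e. on $(p_0,p^*)$. This proves the claim for $x\leq p^*$. It also shows that
\begin{equation}\label{W1}
W(x,t_0)\geq\tfrac\theta2(p^*-p_0)-C(x-p^*)\qquad\text{for }x\geq p^*.
\end{equation}
In $(p^*,1)\times(t_0-\sigma,t_0]$ the solution is positive, and hence
\begin{equation*}
\partial_tW-(1-x^2)W_{xx}=(1-x^2)ag'\geq\kappa(1-x^2).
\end{equation*}
The function $\frac\kappa3(t-t_0+\sigma)(x-p^*)(1-x)$ satisfies the opposite inequality and vanishes on the parabolic boundary. Therefore $W(x,t_0)\geq c(x-p^*)$ for $p^*\leq x\leq p_0+d$. We add a small multiple of \eqref{W1} and obtain the claim for these $x$.
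\end{proof}

\begin{lemma}\label{L.half}
For $s,t\geq\tau$ we have $\big|\sqrt{1+p(t)}-\sqrt{1+p(s)}\big|\leq C|t-s|^{1/2}$.
\end{lemma}

\begin{proof}
Let $s<t$. We may assume that $t-s$ is small and, by \eqref{plow}, that $p(t)>p(s)$. Put $x=\min\{p(t),p(s)+d\}$. Then $u(x,t)=0$, so \eqref{W} and \eqref{lip} give
\begin{equation*}
\big(\sqrt{1+x}-\sqrt{1+p(s)}\big)^2\leq\frac{(x-p(s))^2}{1+x}\leq Cu(x,s)\leq C(t-s).
\end{equation*}
For small $t-s$ this forces $x=p(t)$, and the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lip}}

We compare $u$ with a translate in $x$ and $t$. The comparison is a finite difference version of Caffarelli's directional monotonicity argument \cite{Caf98}, in which we have to absorb the change of $\lambda$.

\medskip
{\bf Step 1:} Fix $t_0\geq\tau$ with $\ell:=1+p_0>0$, where $p_0=p(t_0)$. Let $\eps\leq d/10$ be a constant to be chosen. By Lemma \ref{L.half} there is a small $\eps'\in(0,\eps^2)$, independent of $t_0$, such that $|p(t)-p_0|\leq\eps\ell$ for $|t-t_0|\leq2\eps'\ell$. For these times and $|x-p_0|\leq4\eps\ell$ the coefficient $1-x^2$ is comparable to $\ell$. By \eqref{gap}, \eqref{W} and \eqref{lip} we have there
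\begin{equation}\label{rect}
\begin{gathered}
f\leq-\theta,\qquad|u_x|+\ell|u_{xx}|\leq C,\\
u_x\geq\frac c\ell(x-p(t))_+,\qquad u\leq C\eps(x-p(t))_+,
\end{gathered}
\end{equation}
with constants independent of $\eps$ and $\ell$.

Let $s_0=t_0-\eps'\ell$. For $h>0$ and $s\in[s_0,t_0]$ define
\begin{equation*}
\phi(s)=\sup_{s\leq t\leq t_0}\big(p(t+h)-p(t)\big)_+.
\end{equation*}
We take $h<\eps'\ell$ so small that $\phi\leq\eps\ell$. We claim that, for a large constant $K$,
\begin{equation}\label{claim}
\phi(s')\leq\delta:=\frac12\phi(s)+\frac{Kh\ell}{s'-s}\qquad\text{for }s_0\leq s<s'\leq t_0.
\end{equation}

\medskip
{\bf Step 2:} To prove \eqref{claim} we may assume $\delta\leq\phi(s)\leq\eps\ell$. For $|x-p_0|\leq3\eps\ell$ and $s\leq t\leq t_0$ let
\begin{equation*}
Z(x,t)=u(x+\delta,t+h)-(1+\omega)u(x,t),\qquad\omega=K_1\delta/\ell.
\end{equation*}
Since $g$ is increasing and $\lambda=\Lambda(p)$, we have $f(x+\delta,t+h)-f(x,t)\geq-C\phi(s)\geq-2C\delta$. By \eqref{rect}, translating the coefficients of $\Delta$ produces an error of at most $C\delta/\ell$. Hence
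\begin{equation*}
LZ\geq\omega\theta-C\delta/\ell\geq\omega\theta/2\qquad\text{in }\{u>0\},
\end{equation*}
if $K_1$ is large. This choice does not depend on $\eps$. Next, by \eqref{lip} and \eqref{rect},
\begin{equation*}
Z\geq\frac\delta\ell(c-CK_1\eps)\big(x-p(t+h)\big)_+-C(1+\omega)h\geq-Ch,
\end{equation*}
once $\eps$ is fixed so small that $CK_1\eps\leq c$ and $K_1\eps\leq1$.

Let $t_*\in[s',t_0]$ and $p(t_*)<x_*\leq p_0+2\eps\ell$. For a small constant $c_2$ the function
\begin{equation*}
\tilde Z=Z+c_2\omega\big((x-x_*)^2/\ell+t_*-t\big)
\end{equation*}
satisfies $L\tilde Z\geq0$ in $\{u>0\}\cap\{(x-x_*)^2<\ell(s'-s),\ s<t\leq t_*\}$. This set lies in $\{|x-p_0|\leq3\eps\ell\}$. Where $u=0$ we have $\tilde Z\geq0$. On the rest of the parabolic boundary
\begin{equation*}
\tilde Z\geq-Ch+c_2\omega(s'-s)\geq(c_2K_1K-C)h\geq0,
\end{equation*}
if $K$ is large. The maximum principle gives $Z(x_*,t_*)\geq0$. Thus $u(x_*+\delta,t_*+h)>0$, and $p(t_*+h)\leq x_*+\delta$. Letting $x_*\downarrow p(t_*)$ proves \eqref{claim}.

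\medskip
{\bf Step 3:} Lemma \ref{L.iter} and \eqref{claim} give $\phi(t_0)\leq CKh/\eps'$, and this bound does not depend on $\ell$. So the upper right Dini derivative of $p$ is at most $C$ wherever $p>-1$. Let $\tau\leq s<t$ with $p(t)>-1$. Let $s_1$ be the last time in $[s,t]$ at which $p=-1$, or $s_1=s$ if there is none. Since $p$ is continuous,
\begin{equation*}
p(t)-p(s)\leq p(t)-p(s_1)\leq C(t-s).
\end{equation*}
Together with Lemma \ref{L.basic} this proves the theorem.\qed

\section{Absolute and H\"older continuity for analytic signals}\label{sec:an}

We return to general surfaces and initial data. For $t>0$ let
\begin{equation*}
\calD(t)=\{u(\cdot,t)=0\}\cap\{g=\lambda(t-)\}.
\end{equation*}
By \eqref{one2} this set consists of critical points of $g$.

\begin{theorem}\label{thm:an}
Suppose that Assumption \ref{ass} holds and that $\Gamma$ and $g$ are real analytic.
\begin{enumerate}
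\item If $\calD(t)$ is finite for all $t$ in an open interval $I\subset(0,\infty)$, then $\lambda$ is locally absolutely continuous on $I$. This holds with $I=(0,\infty)$ if $g$ has finitely many critical points.
\item Let $t_*>0$ and $\calD(t_*)=\emptyset$, as is the case if $\lambda(t_*-)$ is a regular value of $g$. Then there are a neighborhood $I$ of $t_*$ and constants $\gamma,C>0$, depending on $u$ and $t_*$, such that
\begin{equation}\label{holder}
|\lambda(t)-\lambda(s)|+|\Omega(t)\triangle\Omega(s)|\leq C|t-s|^\gamma\qquad\text{for }s,t\in I.
\end{equation}
Moreover $t\mapsto\chi_{\Omega(t)}\in L^1(\Gamma)$ is absolutely continuous on $I$.
\end{enumerate}
\end{theorem}

For nonconstant analytic $g$ the bound $|\Omega(t)|\geq c$ keeps $\lambda$ away from $\min g$ and $\max g$. Hence, if $g$ is analytic and as in Assumption \ref{ass:axi}, part (2) applies at every positive time and for every initial datum.

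The main difficulty is a thin layer of positivity that collapses almost simultaneously on a large set. We show that such a layer is described by an analytic function that vanishes to bounded order.

\subsection{Propagation of smallness}

By \eqref{convex}, $u(x,\cdot)$ has one-sided derivatives everywhere. We write $\partial_tu$ for the right derivative. We fix $t_0\geq\tau$, an open set $U\subset\Gamma$, and numbers $\theta\in(0,1)$, $\sigma\in(0,\sigma_0)$ such that
\begin{equation}\label{setting}
\begin{aligned}
f&\leq-\theta&&\text{in }U\times(t_0-\sigma,t_0),\\
\partial_tu(\cdot,t)&\leq\partial_tu(\cdot,t')+\theta/100&&\text{for }t_0-\sigma<t<t'<t_0.
\end{aligned}
\end{equation}
By \eqref{convex} and the existence of $a(t_0-)$, this holds for $U=\{f(\cdot,t_0-)<-2\theta\}$ and all small $\sigma$.

In this subsection and the next we shift time so that $t_0=0$. Constants may depend on $\theta$ and $\sigma$, but not on $t_0$ or $U$. All radii are small compared with $\sqrt\sigma$ and with the injectivity radius, and derivatives are taken in normal coordinates. We define
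\begin{gather*}
T(y)=\sup\big(\{0\}\cup\{s\in[0,\sigma]:u(y,-s)=0\}\big),\\
M(x,r)=\sup_{B_r(x)}\big(u(\cdot,0)+T\big),\qquad\eps(x,r)=r^{-2}M(x,r).
\end{gather*}
Thus $\eps(x,r)$ is small if $u$ is small on $B_r(x)$ at time $0$ and has no zeros there until shortly before.

We use the usual non-degeneracy property. If $B_\rho(y)\subset U$, $\rho^2-\sigma\leq t\leq0$ and $u(y,t)>0$, then
\begin{equation}\label{ND}
\max_{\overline{B_\rho(y)}\times[t-\rho^2,t]}u\geq\theta\rho^2/6.
\end{equation}
It follows by comparison in $\{u>0\}$ with $(x,s)\mapsto\frac\theta6(\dist(x,y)^2+t-s)$.

\begin{lemma}\label{L.slope}
Let $B_\rho(y)\subset U$. Assume that $u(\cdot,0)\leq\theta\rho^2/12$ on $B_\rho(y)$ and that $u(y,-s)>0$ for some $s\in[0,\rho^2]$. Then there is $y'\in\overline{B_\rho(y)}$ with $\partial_tu(y',t)\leq-\theta/32$ for $-\sigma<t<-2\rho^2$.
\end{lemma}

\begin{proof}
By \eqref{ND} there are $y'$ and $t'\in[-2\rho^2,0)$ with $u(y',t')\geq\theta\rho^2/6$. The mean slope of $u(y',\cdot)$ on $[t',0]$ is at most $-\theta/24$. The claim follows from \eqref{setting}.
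\end{proof}

We now remove the effect of the nearby zeros. For a ball $B=B_r(x)\subset U$ with $u(x,0)\leq r^2$ and $T\leq\xi\leq r^2/4$ on $B$ we set
\begin{equation*}
h_B(t)=\int_{-\sigma}^te^{(t-s)\Delta}\big(\chi_B\mu(s)\big)\,ds,\qquad w_B=u-h_B.
\end{equation*}
Then $Lw_B=f$ in $B\times(-\sigma,\infty)$. We have $h_B=0$ for $t\leq-\xi$ and $0\leq h_B\leq C\xi$ for $t\leq0$. By the Gaussian bound for the heat kernel, the part of $\mu$ at distance at least $d$ from $y$ contributes at most $C\xi e^{-cd^2/\xi}$ to $h_B(y,t)$ for $t\leq0$.

We need three known facts about analytic functions.
\begin{enumerate}[label=(A\arabic*)]
\item If $LF=0$ and $|F|\leq1$ in $B_\rho(y)\times(t-\rho^2,t]$, then $|\partial_x^\alpha F(y,t)|\leq C\alpha!(C/\rho)^{|\alpha|}$. This is the rescaled interior estimate of spatial analyticity, see \cite[Lemma 3]{EMZ15}.
\item A function $F$ on $\Gamma$ is analytic if and only if $\|\Delta^kF\|_{L^2}\leq A^{k+1}(2k)!$ for some $A$ and all $k$, and then its analytic bounds depend only on $A$ and $\Gamma$ \cite{KN62}. Hence $e^{s\Delta}g$ is analytic uniformly in $s\geq0$.
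\item If $|\partial^\alpha F|\leq\alpha!(A/\rho)^{|\alpha|}$ in a ball of radius $\rho$, and $B'$ is a sub-ball of radius $\rho/A$, then $\sup|F|\leq C\sup_{B'}|F|^\gamma$, with $C$ and $\gamma\in(0,1)$ depending on $A$. See \cite{Ves99} or \cite[Lemma 1]{EMZ15}.
\end{enumerate}
By \eqref{lip}, $|w_B|\leq Cr^2$ in $B\times(-2r^2,r^2)$. We subtract $\int_{-2r^2}^te^{(t-s)\Delta}f(s)\,ds$ and use (A1) and (A2). This gives
\begin{equation}\label{ana}
|\partial_x^\alpha w_B(y,t)|\leq Cr^2\alpha!\Big(\frac C{\dist(y,\partial B)}\Big)^{|\alpha|}\qquad\text{for }y\in B,\ |t|\leq r^2/2.
\end{equation}
For $0<d\leq1/2$ we apply (A3) along chains of $O(\log(1/d))$ balls whose radii are comparable to their distance from $\partial B$, and then interpolate with \eqref{ana}. With a constant $N_0\geq4$ we obtain, at time $0$,
\begin{equation}\label{chain}
\sup_{B_{(1-d)r}(x)}\big(r^{-2}|w_B|+d^2|\Delta w_B|\big)\leq C\Big(\sup_{B_{r/40}(x)}r^{-2}|w_B|\Big)^{cd^{N_0}}.
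\end{equation}

\begin{lemma}\label{L.comp}
Let $w=w_B$ and $T\leq\xi$ on $B$. Assume that $B_d(y)\subset B$ and $\partial_tw\leq-\theta/2$ in $B_d(y)\times(-\xi,0)$. Then $T(y)\leq\frac2\theta w_-(y,0)$, and
\begin{equation*}
u(y,t)\leq w(y,t)+\sup_{B_d(y)}w_-(\cdot,t)+C\xi e^{-cd^2/\xi}\qquad\text{for }-\xi\leq t\leq0.
\end{equation*}
\end{lemma}

\begin{proof}
If $u(y,-s)=0$, then $w(y,-s)\leq0$, and so $w(y,0)\leq-\theta s/2$. For the second claim consider $h_B$ in $B_d(y)\times(-\xi,t]$. It vanishes initially, is at most $C\xi$, and is caloric where $u>0$. Where $u=0$ it equals $-w$, which is at most $\sup_{B_d(y)}w_-(\cdot,t)$ because $w$ decreases in time. The caloric measure of the lateral boundary, seen from $(y,t)$, is at most $Ce^{-cd^2/\xi}$. The maximum principle gives the claim.
\end{proof}

\begin{lemma}\label{L.three}
There are $\gamma,c,C>0$ such that $\eps(x,2r)\leq C\eps(x,r)^\gamma$ whenever $B_{3r}(x)\subset U$ and $\eps(x,r)\leq c$.
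\end{lemma}

\begin{proof}
Let $\eps\geq\eps(x,r)$ be positive and small, and let $y\in\partial B_r(x)$. We will find $\rho\in[cr,r/10]$ with $M(y,\rho/20)\leq C\eps^\gamma r^2$, using only that $B_{2\rho}(y)\subset U$. This gives $\eps(x,(1+c)r)\leq C\eps^\gamma$, and finitely many repetitions prove the lemma.

Let $y_1\in B_r(x)$ be the point of the radius from $x$ to $y$ at distance $\rho/20$ from $y$. Let $\eta\in(0,1/16)$ be a small constant, to be fixed in Step 2.

\medskip
{\bf Step 1:} We find $\rho$ such that $T\leq\eta\rho^2$ on $B_{2\rho}(y)$. By \eqref{dq} and \eqref{lip}, $Lv^2+2|\nabla v|^2\leq C|\beta|$. We multiply by the heat kernel $\mathcal K(y,\cdot,-t)$, use \eqref{bv} and let $h\to0$. This yields
\begin{equation*}
\int_{-\sigma}^0\int_\Gamma|\nabla\partial_tu|^2\,\mathcal K(y,\cdot,-t)\,dS\,dt\leq C.
\end{equation*}
For $\rho=\eta^jr$, $1\leq j\leq N$, the intervals $I_\rho=(-\eta\rho^2,-\eta^2\rho^2)$ are disjoint, and $\mathcal K\geq c_\eta\rho^{-2}$ on $B_{2\rho}(y)\times I_\rho$. Hence for one of these radii the function $F=u(\cdot,-\eta\rho^2)-u(\cdot,-\eta^2\rho^2)$ satisfies $\int_{B_{2\rho}(y)}|\nabla F|^2\leq C_\eta\rho^4/N$.

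Let $\eps$ be small in terms of $\eta$ and $N$. Then $u(y,0)\leq\rho^2$, so $|\nabla F|\leq C\rho$ on $B_{2\rho}(y)$ by \eqref{lip}. Morrey's inequality in $W^{1,4}$ gives
\begin{equation*}
\osc_{B_{2\rho}(y)}F\leq C_\eta N^{-1/4}\rho^2\leq\theta|I_\rho|/64,
\end{equation*}
if $N=N(\eta)$ is large. Lemma \ref{L.slope}, applied in $B_{\eta\rho/2}(y_1)\subset B_r(x)$, provides a point at which $F\geq\theta|I_\rho|/32$. Thus $F\geq\theta|I_\rho|/64$ on $B_{2\rho}(y)$. By \eqref{setting}, $u$ is decreasing in time and positive in $B_{2\rho}(y)\times[-\sigma,-\eta\rho^2]$.

\medskip
{\bf Step 2:} We measure lengths in units of $\rho$, and times and values of $u$ in units of $\rho^2$. Balls are now centered at $y_1$. We have $T\leq\eta$ on $B_1$, and $u(\cdot,0)+T\leq\eps':=\eta^{-2N}\eps$ on $B_{1/20}$. Suppose that $T\leq\xi\leq\eta$ on $B_s$ for some $s\in[1/2,1]$, and let $w=w_{B_s}$. Splitting $\mu$ into its parts inside and outside $B_{1/20}$, we get
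\begin{equation}\label{small}
|w(\cdot,0)|\leq C(\eps'+e^{-c_3/\xi})\qquad\text{on }B_{1/40}.
\end{equation}

Assume first that $\eps'\leq e^{-c_3/\xi}$, and take $d=\xi^{1/(2N_0)}$. By \eqref{chain}, $|w|+d^2|\Delta w|\leq Ce^{-c/\sqrt\xi}$ on $B_{s-d}$ at time $0$. By \eqref{ana}, $|\partial_t\Delta w|\leq Cd^{-4}\leq C\xi^{-1/2}$ on $B_{s-d}$. If $\eta$ is small, it follows that $\partial_tw=f+\Delta w\leq-\theta/2$ in $B_{s-d}\times(-\xi,0)$. Lemma \ref{L.comp} then gives $T\leq Ce^{-c/\sqrt\xi}\leq\xi/2$ on $B_{s-d}$.

We iterate this, starting from $s=1$ and $\xi=\eta$. The total loss of radius is at most $\sum_i(2^{-i}\eta)^{1/(2N_0)}$, which is less than $1/2$ for small $\eta$. We arrive at some $\xi\leq\eta$ with $T\leq\xi$ on $B_{1/2}$ and $e^{-c_3/\xi}<\eps'$. For $w=w_{B_{1/2}}$, estimates \eqref{small} and \eqref{chain} now give $|w|+|\Delta w|\leq C(\eps')^\gamma$ on $B_{1/4}$ at time $0$. As before Lemma \ref{L.comp} applies. With a smaller $\gamma$ it yields $u(\cdot,0)+T\leq C(\eps')^\gamma$ on $B_{1/10}$. This ball contains $B_{1/20}(y)$.
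\end{proof}

\begin{lemma}\label{L.pos}
If $\calD(t_0)$ is finite, then $M(x,r)>0$ for all $x\in U$ and $r>0$.
\end{lemma}

\begin{proof}
Suppose that $M(x,r)=0$. This remains true if we decrease $r$ or $\sigma$. Let $V$ be the component of $\{f(\cdot,t_0-)<0\}$ that contains $x$. Any compact path in $V$ has a neighborhood on which \eqref{setting} holds with smaller $\theta$ and $\sigma$. Lemma \ref{L.three}, applied along such paths, shows that $u(\cdot,t_0)=0$ on $\overline V$. Hence $\partial V\subset\calD(t_0)$ is finite. A finite set does not disconnect $\Gamma$, so $\overline V=\Gamma$. This contradicts $m>0$.
\end{proof}

\subsection{Bounded order of vanishing}

Fix $x\in U$ and abbreviate $M(r)=M(x,r)$, $\eps(r)=\eps(x,r)$. Let $B=B_r(x)\subset U$ and let $\eps(r)$ be small. For $|t|\leq CM(r)$ we have $|w_B|\leq CM(r)$ on $B$. Interpolation with \eqref{ana} gives $|\Delta w_B|+r|\nabla\Delta w_B|\leq C\sqrt{\eps(r)}$ on $B_{r/2}(x)$. So on $B_{r/2}(x)$ and for these times
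\begin{equation}\label{layer}
r|\nabla\partial_tw_B|\leq C\big(r+\sqrt{\eps(r)}\big),\qquad-C\leq\partial_tw_B\leq-\theta/2\ \text{ if }t<0.
\end{equation}

For a function $F$ with Taylor coefficients $F_\alpha$ at $x$ we put
\begin{equation*}
\|F\|_r=\sum_\alpha|F_\alpha|(2\vartheta r)^{|\alpha|}.
\end{equation*}
Here $\vartheta\leq1/8$ is a fixed power of $1/2$ that is small in terms of the constants in (A1) and \eqref{ana}. Let $w_r=w_B(\cdot,0)$ and $n(r)=\|w_r\|_r$. Let $l_k(r)$ be the part of this sum with $|\alpha|\leq k$. With $\calE(r)=C_0M(r)e^{-c_0/\eps(r)}$ and suitable $C_0,c_0$ we have
\begin{equation}\label{rec}
n(r)\leq Cr^2,\qquad\|w_{\vartheta r}-w_r\|_{\vartheta r}\leq\calE(r),\qquad M(\vartheta r)\leq Cn(r)+\calE(r).
\end{equation}
The first bound follows from \eqref{ana}. The second follows from (A1), because the difference is the heat potential of the part of $\mu$ in $B_r(x)\setminus B_{\vartheta r}(x)$. The third is Lemma \ref{L.comp} with $d=\vartheta r$, since $|w_r|\leq n(r)$ on $B_{2\vartheta r}(x)$.

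We call a radius $r$ with small $\eps(r)$ \emph{$k$-good} if $0<n(r)\leq2l_k(r)$ and $\calE(r)\leq\frac14\vartheta^kl_k(r)$.

\begin{lemma}\label{L.good}
If $r$ is $k$-good, then
\begin{equation*}
l_k(\vartheta r)\geq\tfrac34\vartheta^kl_k(r),\qquad M(\vartheta r)\leq C\vartheta^{-k}l_k(\vartheta r).
\end{equation*}
If in addition $e^{-c_0/\eps(\vartheta r)}\leq c\vartheta^{2k}$, then $\vartheta r$ is $k$-good. The constants do not depend on $k$.
\end{lemma}

\begin{proof}
By \eqref{rec} we have $l_k(\vartheta r)\geq\vartheta^kl_k(r)-\calE(r)$ and $M(\vartheta r)\leq Cl_k(r)$. This gives both estimates. Moreover
\begin{equation*}
(n-l_k)(\vartheta r)\leq\vartheta^{k+1}(n-l_k)(r)+\calE(r)\leq\tfrac34\vartheta^kl_k(r)\leq l_k(\vartheta r).
\end{equation*}
The required bound on $\calE(\vartheta r)$ follows from the bound on $M(\vartheta r)$.
\end{proof}

Let $\calF_k$ be the set of power series $\sum c_\alpha y^\alpha$ in two variables with $\sum|c_\alpha|\leq1$ and $\sum_{|\alpha|\leq k}|c_\alpha|\geq1/2$. It is compact in $C^1(\{|y|\leq1/2\})$ and does not contain $0$.

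\begin{proposition}\label{P.order}
Assume that $B_{\vartheta^{-4}R}(x)\subset U$ and $M(x,R)\geq\delta>0$. There are $k\geq1$, $\eps_0>0$ and $C$, depending also on $\delta$, such that the following holds for all $r\leq R$ with $\eps(r)<\eps_0$.
\begin{enumerate}
\item We have $r^{k+1}+M(r)\leq Cn(r)$ and $n(r)\leq CM(r)$. The function $F_r(y)=w_r(2\vartheta ry)/n(r)$ belongs to $\calF_k$.
\item Let $\delta_1\in(0,1)$, and let $\eps(r)$ be small in terms of $\delta$ and $\delta_1$. If $y\in B_{\vartheta r}(x)$ and $w_r(y)\leq-\delta_1n(r)$, then $u(y,t)=0$ for all $t\leq0$ close to $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\eps_0\leq\delta\vartheta^2$, so that $\eps(\rho)\geq\eps_0$ for $R\leq\rho\leq R/\vartheta$. Let $i\geq1$ be minimal with $\eps(\vartheta^{-i}r)\geq\eps_0$, and put $r_j=\vartheta^{j-i-2}r$ for $0\leq j\leq i+2$. Then $\eps(r_2)\geq\eps_0$ and $\eps(r_j)<\eps_0$ for $j\geq3$. By Lemma \ref{L.three}, $\eps(r_j)\leq C\eps_0^\gamma$ for all $j$, with a smaller $\gamma$. Thus $e^{-c_0/\eps(r_j)}$ is smaller than any given power of $\eps_0$, if $\eps_0$ is small.

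Let $k$ be minimal with $\vartheta^k\leq\eps_0^2$. By \eqref{rec},
\begin{equation*}
n(r_1)\geq c\eps_0r_1^2,\qquad(n-l_k)(r_1)\leq\vartheta^{k+1}n(r_0)+\calE(r_0)\leq C\eps_0^2r_1^2.
\end{equation*}
For small $\eps_0$ the radius $r_1$ is therefore $k$-good. By Lemma \ref{L.good} so are $r_2,\dots,r_{i+2}=r$. The same lemma gives $M(r)\leq Cn(r)$ and $n(r)\geq l_k(r_1)(r/r_1)^{k+1}\geq cr^{k+1}$. Finally, by the compactness of $\calF_k$, $n(r)\leq C\sup_{B_{\vartheta r}(x)}|w_r|\leq CM(r)$.

(2) Write $w=w_B$, $n=n(r)$ and $M=M(r)$. By (1) and \eqref{layer}, $|\nabla w|\leq Cn/r$ in $B_{3\vartheta r/2}(x)\times[-M,0]$. Let $\rho^2=c\delta_1n\leq M/2$. If $c$ and then $\eps(r)$ are small, we have $w<0$ in $P=\overline{B_\rho(y)}\times[-2\rho^2,0]$. Lemma \ref{L.comp} with $d=\delta_2r$ and $\xi=M$ gives
\begin{equation*}
u\leq C\delta_2n+Cne^{-c\delta_2^2/\eps(r)}\qquad\text{in }P.
\end{equation*}
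If $\delta_2$ and then $\eps(r)$ are small, this is less than $\theta\rho^2/6$. By \eqref{ND}, $u(y,t)=0$ for $-\rho^2\leq t\leq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:an}}

We call $(x,t)$ a \emph{kink} if $u(x,t)=0$ and the left derivative of $u(x,\cdot)$ at $t$ is negative. We will see that the singular part of $\lambda'$ comes only from kinks, and that these are negligible.

\medskip
{\bf Step 1:} We show that the right derivative $\partial_tu$ vanishes at every zero $(x_0,t_0)$ of $u$ with $t_0>0$; compare \cite{ACM16} for prescribed data. By \eqref{dq} and \eqref{semi} the bounded function $V=(\partial_tu)_+$ satisfies $LV\leq C$. Let $S$ be its essential upper limit at $(x_0,t_0)$. Then for a.e. small $s>0$
\begin{equation*}
S\leq\big(e^{s\Delta}V(t_0-s)\big)(x_0)+Cs.
\end{equation*}
By \eqref{convex} and \eqref{lip}, $V(x,t_0-s)\leq u(x,t_0)/s+o(1)\leq C\dist(x,x_0)^2/s+o(1)$ as $s\to0$. If $S>0$, then $V(t_0-s)\leq S/2$ on a ball around $x_0$ of radius comparable to $\sqrt s$. This ball carries a fixed part of the mass of the heat kernel, and letting $s\to0$ gives $S<S$. Hence $S=0$, which proves the claim.

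We also note that $f(x_0,t_0-)<0$ at a kink. Indeed, $u(x_0,t_0-s)\geq cs$ for small $s$ and some $c>0$. By \eqref{lip}, $(e^{s\Delta}u(t_0-s))(x_0)\geq c's$ with $c'>0$. Duhamel's formula gives $0=u(x_0,t_0)\geq s(c'+f(x_0,t_0-)+o(1))$.

\medskip
{\bf Step 2:} Let $K_0$ be the set of $x\in\Gamma$ that have a kink at some time $s(x)>0$ with $\calD(s(x))$ finite. We show in this step and the next that $K_0$ is a null set.

Suppose not. We write $M^x,\eps^x$ for the quantities $M,\eps$ formed with $t_0=s(x)$. By Step 1, Lemma \ref{L.pos} and countable subadditivity, there are a subset $K\subset K_0$ of positive outer measure and positive numbers $\tau,\theta,\sigma,R,\delta$ with the following properties. The times $s(x)$, $x\in K$, lie in a subinterval of $[\tau,\infty)$ of length $\sigma$. For each $x\in K$, condition \eqref{setting} holds with $t_0=s(x)$ and $U=B_{\vartheta^{-4}R}(x)$, and
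\begin{equation}\label{kink}
M^x(x,R)\geq\delta,\qquad u(x,t)\geq\delta(s(x)-t)\quad\text{for }s(x)-\sigma\leq t\leq s(x).
\end{equation}
If $x,y\in K$ and $s(x)\leq s(y)$, then by \eqref{lip}
\begin{equation}\label{sxy}
\delta\big(s(y)-s(x)\big)\leq u(y,s(x))\leq C\dist(x,y)^2.
\end{equation}

Let $x\in K$ be a point of outer density one of $K$. As $r\to0$, every point of $B_r(x)$ is within $o(r)$ of $K$. For fixed $N$ and small $r$ we can join $x$ to any $y\in K\cap B_r(x)$ by $N$ steps in $K$ of length at most $2r/N$. By \eqref{sxy}, $|s(y)-s(x)|\leq Cr^2/N$. Thus $s(y)-s(x)=o(r^2)$. With \eqref{kink} and \eqref{lip} we conclude that
\begin{equation}\label{flat}
\eps^x(x,r)\to0\qquad\text{as }r\to0.
\end{equation}

Fix $\bar\eps>0$ so small that the additional condition of Lemma \ref{L.good} holds for $k=1$ when $\eps\leq\bar\eps$. By \eqref{flat} and the Lebesgue density theorem there are $\bar r\in(0,R)$ and $K'\subset K$ of positive outer measure such that $\eps^y(y,\rho)\leq\bar\eps$ for all $y\in K'$ and $\rho\leq\bar r$. Then
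\begin{equation}\label{nogood}
\text{no radius $\rho\leq\bar r$ is $1$-good at $(y,s(y))$ for $y\in K'$.}
\end{equation}
Otherwise Lemma \ref{L.good} would give $l_1(\vartheta^j\rho)\geq(\frac34\vartheta)^jl_1(\rho)$ for all $j$. This contradicts $l_1(\vartheta^j\rho)\leq C\vartheta^{2j}\rho^2$.

\medskip
{\bf Step 3:} Let $x\in K'$ be a point of outer density one of $K'$, and shift time so that $s(x)=0$. We let $r\to0$ and write $w=w_{B_r(x)}$, $n=n(r)$, $M=M^x(x,r)$. By \eqref{flat} and Proposition \ref{P.order}, $n$ is comparable to $M=o(r^2)$, and $F_r\to F\in\calF_k$ along a subsequence.

We have $F(0)\leq0$ because $w\leq u$. Proposition \ref{P.order}(2) and \eqref{kink} exclude $F(0)<0$. So $F$ is not constant, and $\nabla F(y_0)\neq0$ for some $|y_0|<1/2$. Choose $y=y(r)\in K'$ with $y/(2\vartheta r)\to y_0$.

We have $|s(y)|\leq CM$. For $s(y)\leq0$ this holds by the definition of $M$, and for $s(y)>0$ by the first inequality in \eqref{sxy}. Using \eqref{layer}, \eqref{ana} and $\partial_tw=f+\Delta w$ to pass from time $0$ to time $s(y)$, we get
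\begin{equation}\label{aty}
|\nabla w(y,s(y))|\geq cn/r,\qquad|\partial_x^\alpha w(y,s(y))|\leq Cn\,\alpha!(C/r)^{|\alpha|},
\end{equation}
where $c$ depends on $F$. These bounds also hold in normal coordinates at $y$.

Let $\rho=\delta'r$ with a small fixed $\delta'$. We form $\tilde w=w_{B_\rho(y)}$ and the norm $\|\cdot\|_\rho$ at the point $(y,s(y))$. Since $y\in K'$, the zeros of $u$ in $B_\rho(y)\times[s(y)-\sigma,s(y)]$ occur after time $-\sigma$, and hence not before time $-M$. Therefore $M^y(y,\rho)\leq CM$, and $\calE(\rho)=o(n)$. Furthermore $\tilde w-w$ is the heat potential of the part of $\mu$ in $(B_r(x)\setminus B_\rho(y))\times[-M,\infty)$. By (A1) its norm at time $s(y)$ is at most $CMe^{-c\rho^2/M}=o(n)$.

By \eqref{aty}, the part of $\|\tilde w(\cdot,s(y))\|_\rho$ of order at most one is at least $c\delta'n-o(n)$, and the remaining part is at most $C(\delta')^2n+o(n)$. If $\delta'$ and then $r$ are small, $\rho$ is $1$-good at $(y,s(y))$. This contradicts \eqref{nogood}. Hence $|K_0|=0$.

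\medskip
{\bf Step 4:} Let $E\Subset(0,\infty)$ be a Borel null set of times at which $\calD(t)$ is finite. We show that $|a'|(E)=0$, which proves part (1).

Let $\pi_x$ be the second distributional derivative of $u(x,\cdot)$. By \eqref{convex} and Lemma \ref{L.bv} it is a measure whose variation is locally bounded uniformly in $x$. Mass conservation gives $\int_\Gamma\pi_x\,dS(x)=0$. On the open set $\{t:u(x,t)>0\}$ we have
\begin{equation*}
\pi_x=g(x)a'+(\Delta^2u+a\Delta g)\,dt,
\end{equation*}
and the density in the second term is locally bounded.

Let $x\notin K_0$, $t\in E$ and $u(x,t)=0$. By Step 1 the function $\partial_tu(x,\cdot)$ is continuous at $t$ and vanishes there. The derivative of a function of bounded variation does not charge the set of its continuity points in a level set \cite[Proposition 3.92]{AFP00}. Therefore
\begin{equation*}
0=\int_\Gamma\pi_x(E)\,dS(x)=\int_E\Big(\int_{\Omega(t)}g\,dS\Big)\,da(t).
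\end{equation*}
The inner integral is positive, and the identity holds for all Borel subsets of $E$. Thus $|a'|(E)=0$.

\medskip
{\bf Step 5:} Let $\calD(t_*)=\emptyset$. Constants may now depend on $u$ and $t_*$. By Step 4 with $E=\{t_*\}$, the function $a$ is continuous at $t_*$. Choose $\theta$ with $f(\cdot,t_*)\leq-4\theta$ on $\{u(\cdot,t_*)=0\}$, and let $U=\{f(\cdot,t_*)<-2\theta\}$. There are $\sigma,\delta_0>0$ and a neighborhood $I$ of $t_*$ such that, for all $t_0\in I$, condition \eqref{setting} holds and the $\delta_0$-neighborhood of $\{u(\cdot,t_0)\leq\delta_0\}$ lies in $U$. In particular $\calD(t_0)=\emptyset$ on $I$. After shrinking $I$, the absolute continuity of $\chi_{\Omega(t)}$ follows from part (1) and \eqref{one4}.

Fix a small $R\leq\vartheta^4\delta_0$. There is $\delta>0$ such that $M(x,R)\geq\delta$ for all $x\in\Gamma$ and $t_0\in I$. Indeed, if $M(x,R)$ is small, then $B_{3R}(x)\subset U$ and Lemma \ref{L.three} applies. A bounded number of applications carries the smallness to a maximum point of $u(\cdot,t_0)$, where $u\geq m/|\Gamma|$.

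Let $k$ be as in Proposition \ref{P.order}. For $t_0\in I$ and small $\zeta>0$ let $A=\{0<u(\cdot,t_0)\leq\zeta\}$. We claim that $A$ is porous: for a small constant $\delta_3$,
\begin{equation}\label{porous}
\begin{gathered}
\text{if $x\in A$ and $C\zeta^{1/(k+1)}\leq r\leq R$, then $B_{2r}(x)$}\\
\text{contains a ball of radius $\delta_3r$ that does not meet $A$.}
\end{gathered}
\end{equation}
Suppose not, and shift time so that $t_0=0$. We take $C$ so large that $\zeta\leq\delta_3^2r^2$. By \eqref{lip}, $u(\cdot,0)\leq C_1\delta_3^2r^2$ on $B_{3r/2}(x)$; here and below $C_1,\dots,C_4$ are independent of $\delta_3$. We apply Lemma \ref{L.slope} at the points of $A$ near $B_r(x)$, with $\rho=C_2\delta_3r$. Every $y\in B_r(x)$ is then within $C_3\delta_3r$ of a point $y'$ such that $u(y',t)\geq\frac\theta{32}(|t|-2\rho^2)$ for $-\sigma\leq t\leq0$. By \eqref{lip} it follows that $\eps(x,r)\leq C_4\delta_3^2$. So Proposition \ref{P.order} applies if $\delta_3$ is small.

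By compactness there is $\delta_1>0$ such that each $F\in\calF_k$ satisfies $|F|\geq\delta_1$ on some disc of radius $\delta_1$ in $\{|y|<1/2\}$. If $\delta_3$ is small, we therefore find $y\in A\cap B_{\vartheta r}(x)$ with $|w_r(y)|\geq\delta_1n(r)$. If $w_r(y)>0$, then $u(y,0)\geq w_r(y)\geq cr^{k+1}>\zeta$. If $w_r(y)<0$, then $u(y,0)=0$ by Proposition \ref{P.order}(2). Both cases contradict $y\in A$, and \eqref{porous} is proved.

By \eqref{porous} there is an integer $N$ with the following property in a fixed finite atlas. If a square with side between $C\zeta^{1/(k+1)}$ and $cR$ is cut into $N^2$ equal squares, then one of them does not meet $A$. Repeated subdivision gives
\begin{equation*}
|\{0<u(\cdot,t_0)\leq\zeta\}|\leq C\zeta^\gamma\qquad\text{for all }t_0\in I,\ \zeta>0,
\end{equation*}
with some $\gamma>0$. By \eqref{lip}, $\Omega(s)\setminus\Omega(t)\subset\{0<u(\cdot,s)\leq C|t-s|\}$ for all $s,t\in I$. Since $|\lambda(t)-\lambda(s)|\leq C|\Omega(t)\triangle\Omega(s)|$, this proves \eqref{holder}.\qed

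\section{Examples showing the optimality of the estimates}\label{sec:ex}

\begin{theorem}\label{thm:ex}
Each of the following occurs for an axisymmetric solution on $\sphere$ with smooth $u_0$, smooth $g$ and $g'\geq1/8$.
\begin{enumerate}
\item The data satisfy \cite[Assumption 2.1]{LNRV24}, and $p$ and $\lambda$ are not differentiable at some $t_0>0$.
\item The data satisfy \cite[Assumption 2.1]{LNRV24}, and $\limsup_{t\downarrow0}t^{-1/2}(p(t)-p(0))>0$.
\item For a given integer $k\geq1$, the signal is a polynomial, and near some $t_0>0$ neither $\lambda$ nor $|\Omega(t)|$ is H\"older continuous with an exponent larger than $1/(2k)$.
\item Both $\lambda$ and $|\Omega(t)|$ jump at some $t_0>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
In all examples $g$ has mean $1/2$. Let $z$ solve $Lz=2g-1$ with $z(0)=u_0$, and suppose that $z>0$ for $0<t<t_0$, where $t_0\geq0$. By uniqueness $u=z$ up to time $t_0$, and $\lambda=1/2$ on $(0,t_0)$. We have $L(u-z)=(a-2)g+\mu$ and $\int\mu=(2-a)\int g$. Since $u\geq0$, it follows that
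\begin{equation}\label{ex}
\frac1h\int_{\sphere}z_-(t_0+h)\leq C\sup_{t_0<t<t_0+h}\big(\lambda(t)-\tfrac12\big)\leq C\sup_{t_0<t<t_0+h}|\sphere\setminus\Omega(t)|.
\end{equation}

(1) Let $g=\frac12+\frac x4$ and
\begin{equation*}
z=\frac{1+x}4-\frac1{100}\big(3+7e^{-2t}x+2e^{-6t}(3x^2-1)\big).
\end{equation*}
Then $z_x>0$. With $s=e^{-2t}$ we have $100\,z(-1,t)=(1-s)(2s-1)(2s+3)$. So $u_0(-1)=0$, and $p=-1$ up to $t_0=\frac12\log2$. At $t_0$ the function $z(-1,\cdot)$ changes sign with nonzero slope. Hence the left-hand side of \eqref{ex} is at least $ch$. Thus $p$ and $\lambda$ have left derivative $0$ and positive upper right derivative at $t_0$.

(2) Take the same $g$, $u_0=(1+x)^2$ and $t_0=0$. Then $\partial_tz(-1,0)=-1/2$, so $z\leq(1+x)^2-t/4$ near $(-1,0)$. The left-hand side of \eqref{ex} is at least $ch^{1/2}$.

For the last two examples let $\psi\geq0$ be a smooth function of $x$ that is positive on $[0,1]$ and small in $C^3([-1,1])$. Put
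\begin{equation*}
g=\frac12+\frac x4-\frac12\Delta\psi,\qquad z=\psi+\frac x4\big(1-e^{2(t_0-t)}\big).
\end{equation*}
Then $Lz=2g-1$ and $z(t_0)=\psi$. If $t_0>0$ is small, then $z>0$ for $0\leq t<t_0$.

(3) Let $\psi$ be a small multiple of $(x+\frac12)^{2k}$. Since $\partial_tz(-\frac12,t_0)<0$, the left-hand side of \eqref{ex} is at least $ch^{1/(2k)}$.

(4) Let $\psi$ vanish exactly on $[-\frac34,-\frac14]$. Then $\Omega(t)=\sphere$ for $t<t_0$, whereas $\Omega(t_0)$ misses a band on which $g<1/2$. Hence $\lambda(t_0)>1/2=\lambda(t_0-)$.
\end{proof}

\end{document}
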